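\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Second Main Theorem on a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Second Main Theorems of Ru and Sibony for holomorphic maps from a disc into a compact Riemann surface or a projective space. Both follow, with a smaller error term, from one estimate that combines the inequalities of Cauchy and Harnack.
\end{abstract}

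\maketitle

\section{Introduction}

The Second Main Theorem goes back to Nevanlinna's work of the 1920s on meromorphic functions \cite{Nev}. Cartan \cite{Car} found its counterpart for linearly non-degenerate curves in $\PP^n(\C)$ in 1933, Chern \cite{Chern} treated maps into compact Riemann surfaces in 1960, and Nochka \cite{Noc} removed Cartan's non-degeneracy assumption in 1983. When the source is a disc, the classical error term is negligible only for maps that grow fast enough. Motivated by the leaves of hyperbolic foliations, Ru and Sibony \cite{RS} estimated its contribution for a larger class, the maps of finite growth index; see \cite{Quang} for subsequent work. The purpose of this paper is to give a simpler proof of their two Second Main Theorems.

Write $\Delta(R)=\{z\in\C:|z|<R\}$, where $0<R\le\infty$. For a non-constant holomorphic map $f:\Delta(R)\to M$ and a smooth real $(1,1)$-form $\omega$ on $M$, put
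$$T_{f,\omega}(r)=\int_0^r\frac{dt}{t}\int_{|z|<t}f^*\omega .$$

\begin{definition}[\cite{RS}]
For positive $\omega$, the \textbf{growth index} $c_{f,\omega}$ is the infimum of the numbers $c>0$ for which $\int_0^R\exp(cT_{f,\omega}(r))\,dr=\infty$. It is $\infty$ if there is no such number.
\end{definition}

If $c_{f,\omega}<\infty$, then $T_{f,\omega}$ is unbounded. This is clear when $R<\infty$, and when $R=\infty$ the function $T_{f,\omega}$ grows at least like a positive multiple of $\log r$. Unboundedness is the only growth assumption we shall need.

The following notation is used throughout. We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and
$$\av{u}_r=\int_0^{2\pi}u(re^{i\theta})\,\frac{d\theta}{2\pi}.$$
The counting function of a divisor with $\nu(t)$ points in $|z|\le t$ is $\int_0^r(\nu(t)-\nu(0))\,dt/t+\nu(0)\log r$. All estimates concern $r\ge r_0$, for a fixed $r_0$ close enough to $R$, and the interval $(0,r_0)$ is included in every exceptional set.

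If $M$ is a compact Riemann surface and locally $\omega=a\,\frac{i}{2\pi}dw\wedge d\bar w$ with $a>0$, then $\Ric(\omega)=dd^c\log a$. The proximity function of a point $b\in M$ is
$$m_{f,\omega}(r,b)=\av{-\log\dist_\omega(f,b)}_r.$$
In \cite{RS} it is defined through a potential with a logarithmic pole at $b$; the two definitions differ by $O(1)$. The counting function of the zeros of $df$ is denoted by $N_{f,\mathrm{ram}}(r)$.

\begin{theorem}[The Second Main Theorem]\label{A}
Let $\omega$ be a smooth positive $(1,1)$-form on a compact Riemann surface $M$, and let $a_1,\dots,a_q\in M$ be distinct. Suppose that $f:\Delta(R)\to M$ is holomorphic and that $T_{f,\omega}$ is unbounded. Then, for every $\kappa\ge0$,
$$\sum_{j=1}^q m_{f,\omega}(r,a_j)+T_{f,\Ric(\omega)}(r)+N_{f,\mathrm{ram}}(r)
\le\kappa T_{f,\omega}(r)+3\log T_{f,\omega}(r)+O(1)$$
outside a set $E\subset(0,R)$ with $\int_E\exp(\kappa T_{f,\omega}(r))\,dr<\infty$.
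\end{theorem}

\noindent\textbf{Remarks.} (a) The choice $\kappa=c_{f,\omega}+\epsilon$ gives \cite[Theorem 1.2]{RS}. That theorem has the same condition on $E$ and the larger right-hand side
$$(1+\epsilon)(c_{f,\omega}+\epsilon)T_{f,\omega}(r)+O(\log T_{f,\omega}(r))+\epsilon\log r.$$

(b) The coefficient of $\kappa T_{f,\omega}$ cannot be lowered; see Section \ref{sec:ex}. We have not tried to optimize the constant $3$.

\medskip

For a map $f$ into $\PP^n(\C)$ we choose a reduced representation $F:\Delta(R)\to\C^{n+1}\setminus\{0\}$, and we write $T_f=T_{f,\omega_{FS}}$ and $c_f=c_{f,\omega_{FS}}$, where $\omega_{FS}=dd^c\log\|Z\|^2$. If the hyperplane $H$ is defined by a linear form $A$ of norm $1$, then $m_f(r,H)=\av{\log(\|F\|/|AF|)}_r$. In the next statement, as in \cite{RS}, $N_{f,\mathrm{ram}}$ counts the zeros of the Wronskian of $f$, regarded as a curve in its linear span.

\begin{theorem}\label{B}
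Let $f:\Delta(R)\to\PP^n(\C)$ be holomorphic with $T_f$ unbounded, and let $k$ be the dimension of the linear span of its image. Let $H_1,\dots,H_q$ be hyperplanes in general position, none of which contains the image. Then, for every $\kappa\ge0$,
\begin{multline*}
\sum_{j=1}^q m_f(r,H_j)+\frac{n+1}{k+1}N_{f,\mathrm{ram}}(r)\le(2n-k+1)T_f(r)\\
+\frac{(2n-k+1)k}{2}\bigl(\kappa T_f(r)+3\log T_f(r)\bigr)+O(1)
\end{multline*}
outside a set $E\subset(0,R)$ with $\int_E\exp(\kappa T_f(r))\,dr<\infty$.
\end{theorem}

With $\kappa=c_f+\epsilon$ this gives \cite[Theorem 1.7]{RS}, again without the factor $1+\epsilon$ and the term $\epsilon\log r$.

In \cite{RS} the two theorems have separate proofs. The first follows the metric method of Ahlfors and Chern. One constructs a singular area form of finite mass, computes its curvature, integrates the First Main Theorem against it, and concludes by the concavity of the logarithm and two applications of a calculus lemma. The second follows \cite{Ahl}, and needs associated curves, the Pl\"ucker formulas, Ahlfors' estimate and Nochka's weights. The other classical route is through the lemma on the logarithmic derivative. There one differentiates the Poisson--Jensen formula, estimates the resulting sum over zeros and poles, and then passes to higher derivatives.

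Our argument rests instead on one observation. After $F$ is multiplied by a suitable function without zeros, Harnack's inequality shows that on a small disc a linear expression in $F$ is, on average, not much larger than at the centre. Cauchy's inequality then bounds all its derivatives by a single function, and the radius of the disc gives the error term (Lemma \ref{key}). Each theorem follows by averaging a pointwise inequality of linear algebra. For Theorem \ref{B} we also give a short construction of the required weights. Apart from textbook function theory, the only result we quote is that a compact Riemann surface admits a holomorphic embedding in some $\PP^n(\C)$ \cite[\S17]{For}.

Several ingredients have precedents. Lemma \ref{key} is a form of the lemma on the logarithmic derivative, and its choice of radii is a variant of Borel's growth lemma. Normalizing all the potentials by a common harmonic function is familiar from the method of Eremenko and Sodin \cite{ES}. Poisson kernels at nearby points are compared in the theory of logarithmic differences, for instance in \cite{ZK}. Harnack's inequality also appears in the logarithmic derivative estimate of \cite[\S2]{EXZ}, where it is applied to the zero-free factor and the zeros are estimated separately. The use of the Wronskian is Cartan's, and the form of Theorem \ref{gen} is due to Vojta \cite{V1} and Ru \cite{Ru}. The weighting and the constant $\theta$ in Lemma \ref{weights} are Nochka's. The simplest construction of his weights known to us is Vojta's \cite{V2}, by a convex polygon and a chain of subspaces. We replace it with the greedy construction of Edmonds \cite{Edm} and Shapley \cite{Sha}.

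\section{Defect relations and an example}\label{sec:ex}

In the setting of Theorem \ref{A}, suppose that $c_{f,\omega}<\infty$ and put
$$\delta_{f,\omega}(a)=\liminf_{r\to R}\frac{m_{f,\omega}(r,a)}{T_{f,\omega}(r)}.$$
If $\kappa>c_{f,\omega}$, then $\int_0^R\exp(\kappa T_{f,\omega})\,dr=\infty$, so there are radii outside $E$ arbitrarily close to $R$. When $\Ric(\omega)\ge\lambda\omega$ for a constant $\lambda$, we obtain
$$\sum_{j=1}^q\delta_{f,\omega}(a_j)\le c_{f,\omega}-\lambda .$$
The values $\lambda=-2,0,1$ give the defect relations of \cite{RS} for the sphere, for tori and for compact surfaces of higher genus.

\medskip
\noindent\textbf{Example} (see \cite[\S2]{RS}). Let $M$ have genus at least $2$, let $\omega$ be the Poincar\'e form with $\Ric(\omega)=\omega$, and let $f:\Delta(1)\to M$ be the universal covering. Then $f^*\omega=-2\,dd^c\log(1-|z|^2)$, so $T_{f,\omega}(r)=-\log(1-r^2)$ and $c_{f,\omega}=1$. The left-hand side in Theorem \ref{A} is at least $T_{f,\omega}(r)-O(1)$. Hence $\kappa T_{f,\omega}$ cannot be replaced by $s\kappa T_{f,\omega}$ with $0<s<1$, as one sees by taking $1<\kappa<1/s$.

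\section{Holomorphic maps into a compact Riemann surface}

Let $f:\Delta(R)\to\PP^n(\C)$ have reduced representation $F$. For a linear map $A$ of norm $1$ from $\C^{n+1}$ to a Hermitian space, with $AF\not\equiv0$, put
$$\lambda_A=\log\frac{\|F\|}{\|AF\|}\ge0,\qquad J_A(r)=\av{\log\|AF\|}_r .$$
Since $\log\|AF\|$ is subharmonic, $J_A$ is continuous and nondecreasing. For the identity map $I$, Jensen's formula gives $J_I=T_f+O(1)$. In particular, we have the inequality of the First Main Theorem,
\begin{equation}\label{fmt}
\av{\lambda_A}_r=J_I(r)-J_A(r)\le T_f(r)+O(1).
\end{equation}

\begin{lemma}\label{key}
Suppose that $T_f$ is unbounded. Let $\cA$ be a finite set of linear maps as above, and let $\tau\ge0$ be a continuous nondecreasing function on $(0,R)$ with $\tau=O(T_f)$. There is a set $E$ with $\int_Ee^{\tau(r)}dr<\infty$ and the following property. For each $r\notin E$ there are a function $h$, holomorphic near $\overline{\Delta(r)}$, and a function $B$ on the circle $|z|=r$, such that $G=e^{-h}F$ satisfies
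\begin{equation}\label{der}
\|AG^{(p)}\|\le p!\,e^{pB}\,\|AG\|\qquad(A\in\cA,\ p\ge0)
\end{equation}
at all but finitely many points of the circle, and
\begin{equation}\label{mean}
\av{B}_r\le\tau(r)+3\log T_f(r)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $I\in\cA$. The function $\Phi=\tau+\sum_{A\in\cA}J_A$ is continuous, nondecreasing, unbounded and $O(T_f)$. For the integers $\ell\ge\ell_0$, with $\ell_0$ large, choose $r_\ell$ with $\Phi(r_\ell)=\ell$; these radii increase to $R$. Let $E$ consist of $(0,r_{\ell_0}]$ and the points of $(0,R)$ in the intervals
$$\bigl[\,r_\ell-\ell^{-2}e^{-\tau(r_\ell)},\ r_\ell\,\bigr],\qquad \ell>\ell_0 .$$
Then $\int_Ee^\tau\le O(1)+\sum\ell^{-2}<\infty$. Given $r\notin E$, take $\ell$ with $r_{\ell-1}<r<r_\ell$, and put
$$\rho=r_\ell,\qquad \delta=\ell^{-3}e^{-\tau(\rho)}<\frac{\rho-r}{\ell}.$$
Each summand of $\Phi$ is $O(\ell)$ at $\rho$ and increases by at most $1$ between $r$ and $\rho$. Also $\ell\le\Phi(r)+1=O(T_f(r))$. Hence
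\begin{equation}\label{delta}
\log(1/\delta)\le\tau(r)+3\log T_f(r)+O(1).
\end{equation}

In $\Delta(\rho)$, let $P_A\ge0$ be the Poisson integral of the boundary values of $\lambda_A$, and choose $h$ holomorphic with $\operatorname{Re}h$ equal to the Poisson integral of the boundary values of $\log\|F\|$. The subharmonic function $\log\|AF\|=\log\|F\|-\lambda_A$ is at most its own Poisson integral $\operatorname{Re}h-P_A$. Thus $\log\|AG\|\le-P_A$ in $\Delta(\rho)$, and therefore
$$b_A:=-\log\|AG\|-(1-2/\ell)P_A\ \ge\ 0 .$$
Let $|z|=r$ with $AF(z)\ne0$, and let $|w-z|\le\delta$. Harnack's inequality in the disc of centre $z$ and radius $\rho-r$ gives $P_A(w)\ge\frac{\ell-1}{\ell+1}P_A(z)\ge(1-2/\ell)P_A(z)$. Consequently
$$\|AG(w)\|\le e^{-P_A(w)}\le e^{b_A(z)}\|AG(z)\| .$$
Cauchy's inequality on the disc $|w-z|\le\delta$ now gives \eqref{der}, with
$$B=\log(1/\delta)+\sum_{A\in\cA}b_A .$$
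Finally, the mean value property gives $\av{\operatorname{Re}h}_r=J_I(\rho)$ and $\av{P_A}_r=J_I(\rho)-J_A(\rho)$. Hence
$$\av{b_A}_r=J_A(\rho)-J_A(r)+\frac2\ell\bigl(J_I(\rho)-J_A(\rho)\bigr)=O(1),$$
and \eqref{mean} follows from \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proximity functions are bounded below, so we may assume $q\ge1$. Embed $M$ in $\PP^n(\C)$. By compactness, $\omega$ is comparable to $\omega_{FS}|_M$. Thus $T_{f,\omega}$ is comparable to $T_f$, and $\dist_\omega$ is comparable to the chordal distance $\|x\wedge y\|/(\|x\|\|y\|)$. Define $|f'|_\omega$ by $f^*\omega=|f'|_\omega^2\,\frac{i}{2\pi}dz\wedge d\bar z$. The current $dd^c\log|f'|^2_\omega$ is the sum of $f^*\Ric(\omega)$ and the ramification divisor, so Jensen's formula reads
\begin{equation}\label{jensen}
\av{\log|f'|_\omega}_r=T_{f,\Ric(\omega)}(r)+N_{f,\mathrm{ram}}(r)+O(1).
\end{equation}

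Represent $a_j$ by a unit vector $v_j$, and let $A_j$ be the orthogonal projection onto $v_j^\perp$, so that $\|A_jx\|=\|x\wedge v_j\|$. Apply Lemma \ref{key} with $\cA=\{I,A_1,\dots,A_q\}$ and $\tau=\kappa T_{f,\omega}$. On a circle $|z|=r$ with $r\notin E$, write $G'=A_jG'+\alpha v_j$, where $|\alpha|\le\|G'\|$. By \eqref{der} with $p=1$,
$$\|G\wedge G'\|\le\|G\|\,\|A_jG'\|+\|G'\|\,\|A_jG\|\le2e^B\|G\|\,\|A_jG\|.$$
Since $|f'|_{\omega_{FS}}=\|G\wedge G'\|/\|G\|^2$, this says that
$$|f'|_\omega\le Ce^B\dist_\omega(f,a_j)\qquad(1\le j\le q),$$
with $C$ independent of $r$. At each point use the index $j$ for which $a_j$ is nearest to $f(z)$. The other $q-1$ distances are bounded below by a positive constant, because the $a_j$ are distinct. Therefore
$$\log|f'|_\omega-\sum_{j=1}^q\log\dist_\omega(f,a_j)\le B+O(1).$$
Averaging over the circle and using \eqref{jensen} and \eqref{mean} proves the theorem.
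\end{proof}

\section{Holomorphic maps into $\PP^n(\C)$}

\noindent\textbf{A. The non-degenerate case.}
Let $W(F)=\det(F,F',\dots,F^{(n)})$, and let $N_W(r,0)$ count its zeros. Recall that $W(F)\not\equiv0$ when $f$ is linearly non-degenerate, and that $W(e^{-h}F)=e^{-(n+1)h}W(F)$. The following statement contains \cite[Theorem 4.8]{RS}.

\begin{theorem}\label{gen}
Let $f:\Delta(R)\to\PP^n(\C)$ be holomorphic and linearly non-degenerate, with $T_f$ unbounded. Let $A_1,\dots,A_q$ be linear forms of norm $1$, and put $\lambda_j=\lambda_{A_j}$. Then, for every $\kappa\ge0$,
\begin{multline*}
\Bigl\langle\max_K\sum_{j\in K}\lambda_j\Bigr\rangle_r+N_W(r,0)\le(n+1)T_f(r)\\
+\frac{n(n+1)}2\bigl(\kappa T_f(r)+3\log T_f(r)\bigr)+O(1)
\end{multline*}
outside a set $E$ with $\int_E\exp(\kappa T_f(r))\,dr<\infty$. Here $K$ runs over the sets of indices for which the forms $A_j$, $j\in K$, are linearly independent.
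\end{theorem}

\begin{proof}
Add the coordinate forms to the list. Since $\lambda_j\ge0$, it then suffices to consider the sets $K$ that index a basis. Apply Lemma \ref{key} to the forms $A_j$ with $\tau=\kappa T_f$. For each basis $K$, the Wronskian $W(G)$ is a constant multiple of $\det(A_jG^{(p)})_{j\in K,\,0\le p\le n}$. Every term of this determinant contains each index $j$ and each order $p$ exactly once, so \eqref{der} gives
$$|W(G)|\le Ce^{n(n+1)B/2}\prod_{j\in K}|A_jG|.$$
Both sides are multiplied by the same factor when $G$ is replaced by $F$. Hence
$$\max_K\sum_{j\in K}\lambda_j+\log|W(F)|\le(n+1)\log\|F\|+\frac{n(n+1)}2B+O(1).$$
Average over the circle, and use Jensen's formula and \eqref{mean}.
\end{proof}

\noindent\textbf{B. The weights.}
Let $A_1,\dots,A_q$ be linear forms on a space of dimension $k+1\le n+1$. For $S\subset\{1,\dots,q\}$, let $\rk S$ be the rank of the forms indexed by $S$. Call $S$ \emph{small} if $\rk S\le k$.

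\begin{lemma}\label{weights}
Suppose that $|S|-\rk S\le n-k$ for every small $S$. Then there are numbers $x_1,\dots,x_q\ge0$ and $\theta\ge\frac{n+1}{k+1}$ such that
$$\theta(k+1)+\sum_{j=1}^qx_j=2n-k+1$$
and
$$|S|\le\theta\rk S+\sum_{j\in S}x_j\quad\text{for every small }S.$$
\end{lemma}

\begin{proof}
Put $\nu=n-k$ and $e(S)=|S|-\rk S$, and let
$$t=\min_{S\ \mathrm{small}}\frac{2\nu-e(S)}{k+1-\rk S}\ \ge\ \frac{\nu}{k+1},\qquad \theta=1+t.$$
Renumber the forms so that the minimum is attained at $S_0=\{1,\dots,s\}$, which may be empty. For arbitrary $S$ define
$$d(S)=\min\{e(S),2\nu\}-t\rk S .$$
By the choice of $t$, the maximum of $d$ is $2\nu-t(k+1)$, and it is attained at $S_0$. If $S$ and $S'$ are small, then
\begin{equation}\label{super}
d(S)+d(S')\le d(S\cup S')+d(S\cap S').
\end{equation}
Indeed, $-\rk$ and $e$ satisfy this inequality by linear algebra, and truncating $e$ at $2\nu$ preserves it because $e(S)+e(S')\le2\nu$ and $e(S\cap S')\ge0$.

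Let $D_j$ be the maximum of $d$ over the subsets of $\{1,\dots,j\}$. It is attained at a small set: a subset of $S_0$ if $j\le s$, and $S_0$ itself if $j\ge s$. Put $x_j=D_j-D_{j-1}\ge0$. Since $D_0=0$, we have $\sum x_j=2\nu-t(k+1)$, which is the asserted identity.

For small $S$ we have $d(S)=|S|-\theta\rk S$, so it remains to show that $d(S)\le\sum_{i\in S}x_i$. We use induction on $|S|$, the empty set being trivial. Let $j$ be the largest element of $S$, and choose a small $S'\subset\{1,\dots,j-1\}$ with $d(S')=D_{j-1}$. As $S\cap S'\subset S\setminus\{j\}$, inequality \eqref{super} and the induction hypothesis give
$$d(S)\le D_j-D_{j-1}+d(S\cap S')\le x_j+\sum_{i\in S\cap S'}x_i\le\sum_{i\in S}x_i .\qedhere$$
\end{proof}

\noindent\textbf{C. Proof of Theorem \ref{B}.}
Let $V\subset\C^{n+1}$ be the span of the values of $F$, so that $\dim V=k+1$ and $f$ is linearly non-degenerate in $\PP(V)$. Let $A_j$ be the restriction to $V$ of a form defining $H_j$, rescaled to have norm $1$, and put $\lambda_j=\lambda_{A_j}$. Then $m_f(r,H_j)=\av{\lambda_j}_r+O(1)$.

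The forms vanishing on $V$ make up a space of dimension $n-k$. General position therefore gives $\rk S\ge|S|-(n-k)$ whenever $|S|\le n+1$. In particular a small set has at most $n$ elements, and Lemma \ref{weights} applies.

Fix a point $z$ at which all the $\lambda_j$ are finite, and put $S(u)=\{j:\lambda_j(z)>u\}$ for $u\ge0$. Forms of rank $k+1$ have no common zero on the unit sphere of $V$. By compactness there is a constant $u_0$, independent of $z$, such that $S(u)$ is small for all $u\ge u_0$. Now go through the forms in decreasing order of $\lambda_j(z)$, keeping each one that is independent of those already kept. The resulting index set $K$ satisfies $|K\cap S(u)|=\rk S(u)$ for all $u$. By Lemma \ref{weights},
\begin{align*}
\sum_{j=1}^q\lambda_j(z)=\int_0^\infty|S(u)|\,du
&\le qu_0+\int_0^\infty\Bigl(\theta\,|K\cap S(u)|+\sum_{j\in S(u)}x_j\Bigr)du\\
&=qu_0+\theta\sum_{j\in K}\lambda_j(z)+\sum_{j=1}^qx_j\lambda_j(z).
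\end{align*}
Average over $|z|=r$. We estimate the first sum on the right by Theorem \ref{gen} in $\PP(V)$, and the second by \eqref{fmt}. Outside a set $E$ with $\int_E\exp(\kappa T_f(r))\,dr<\infty$, this gives
\begin{multline*}
\sum_{j=1}^qm_f(r,H_j)+\theta N_{f,\mathrm{ram}}(r)\le\Bigl(\theta(k+1)+\sum_{j=1}^qx_j\Bigr)T_f(r)\\
+\frac{\theta(k+1)k}2\bigl(\kappa T_f(r)+3\log T_f(r)\bigr)+O(1).
\end{multline*}
By Lemma \ref{weights}, the first coefficient on the right is $2n-k+1$, and $n+1\le\theta(k+1)\le2n-k+1$. Since $N_{f,\mathrm{ram}}$ is bounded below for $r\ge r_0$, Theorem \ref{B} follows. \qed

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{The theory of meromorphic curves}, Acta Soc. Sci. Fenn. Nova Ser. A \textbf{3} (1941), no. 4.

\bibitem{Car} H. Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

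\bibitem{Chern} S. S. Chern, \emph{Complex analytic mappings of Riemann surfaces I}, Amer. J. Math. \textbf{82} (1960), 323--337.

\bibitem{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 69--87.

\bibitem{ES} A. Eremenko and M. Sodin, \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. \textbf{3} (1992), 109--136.

\bibitem{EXZ} A. Eremenko, Z. Xu and T. Zhang, \emph{The modified Cartan conjecture}, arXiv:2609.23674.

\bibitem{For} O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, New York, 1981.

\bibitem{Nev} R. Nevanlinna, \emph{Zur Theorie der meromorphen Funktionen}, Acta Math. \textbf{46} (1925), 1--99.

\bibitem{Noc} E. I. Nochka, \emph{On the theory of meromorphic functions}, Soviet Math. Dokl. \textbf{27} (1983), 377--381.

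\bibitem{Quang} Si Duc Quang, \emph{Holomorphic maps from complex discs intersecting families of hypersurfaces}, arXiv:2112.12972.

\bibitem{Ru} M. Ru, \emph{On a general form of the second main theorem}, Trans. Amer. Math. Soc. \textbf{349} (1997), 5093--5105.

\bibitem{RS} M. Ru and N. Sibony, \emph{The Second Main Theorem in the hyperbolic case}, Math. Ann. \textbf{377} (2020), 759--795. Theorem numbers refer to arXiv:1712.09576.

\bibitem{Sha} L. S. Shapley, \emph{Cores of convex games}, Internat. J. Game Theory \textbf{1} (1971), 11--26.

\bibitem{V1} P. Vojta, \emph{On Cartan's theorem and Cartan's conjecture}, Amer. J. Math. \textbf{119} (1997), 1--17.

\bibitem{V2} P. Vojta, \emph{On the Nochka--Chen--Ru--Wong proof of Cartan's conjecture}, J. Number Theory \textbf{125} (2007), 229--234; arXiv:math/0511459.

\bibitem{ZK} J. Zheng and R. Korhonen, \emph{Studies of differences from the point of view of Nevanlinna theory}, arXiv:1806.00212.

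\end{thebibliography}

\end{document}
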